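# Exact Dark States and Complete Electromagnetically Induced Transparency in Hyperfine N-type Schemes of Alkali-Metal Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract**—The dark states of all twelve three-frequency N-type schemes on the D lines of an alkali-metal atom are classified, with every Zeeman sublevel retained. Explicit necessary and sufficient conditions are obtained for any nuclear spin $I\ge1$ and arbitrary polarizations. Optical pumping is proved to bring all atoms into the dark subspace at any intensities and one-photon detunings. One of the two schemes previously implemented in $^{87}$Rb has a single dark state and no trap states when two fields share a linear polarization and the remaining field has ellipticity $\cos[\pi k/(2I+1)]$. Its transparency resonance then has 100% contrast. Off-resonant hyperfine levels leave a residual excitation of at most second order in the inverse splitting. The effects of longitudinal and transverse magnetic fields are analyzed.

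Coherent population trapping [1] and the resulting electromagnetically induced transparency (EIT) [2] are used in frequency standards, magnetometry, laser cooling, and light storage. They rely on dark states, i.e., superpositions of ground sublevels that light cannot excite. For a single degenerate transition, these states are known for all angular momenta and polarizations [3, 4].

In alkali-metal atoms, EIT is usually excited in a Λ-scheme on the two hyperfine ground levels. Its contrast is limited by trap states, which stay dark at any Raman detuning. Special two-frequency configurations on the $D_1$ line avoid the traps by using a magnetic field or overlapping excited levels [5–8]. Traps can also be emptied by additional radiation, for example, π-polarized light that spares the $m=0$ sublevels [9, 10]. A related three-laser method has been applied to ions [11].

Éntin *et al.* [12] observed EIT dips in two nondegenerate N-type schemes on the $^{87}$Rb $D_2$ line. They attributed the dips to a dark superposition created by three fields and left the Zeeman structure for future theory. However, an N-type scheme of four structureless states has no dark state if both upper states decay. The third field then spoils the transparency, as in the photon switch of [13] (a metastable fourth state is a different case [14]). The most general existing theories [15, 16] reduce the search for dark states to the rank of a coupling matrix. That rank must still be found for each atom and each set of polarizations, and it does not show whether the atoms reach the dark state.

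Both problems are solved below for all hyperfine N-type schemes. In particular, the Zeeman structure allows the third field to remove the traps while leaving a dark state intact, so that the transparency becomes complete. The work is entirely analytical.

Consider an atom with ground levels $F=I-1/2$ and $F+1$, denoted by $a$ and $b$ in either order. Fields 1, 2, and 3 have nonzero amplitudes and polarizations $\mathbf e_1,\mathbf e_2,\mathbf e_3$. They drive the transitions $a\to c$, $b\to c$, and $b\to d$, respectively. The same letters denote the angular momenta of the levels. Since $c=F$ or $F+1$ and $d=b$ or $b\pm1$, there are twelve schemes $(a,c,b,d)$. When $c$ and $d$ are numerically equal, they belong to different D lines. The schemes of [12] are the $F=1$ members of the families

$$\mathrm N_1=(F,F,F+1,F+1),\qquad \mathrm N_2=(F,F+1,F+1,F).$$

For resolved hyperfine structure, the density matrix in the rotating frame obeys ($\hbar=1$)

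$$\dot\rho=-i(K\rho-\rho K^\dagger)+\sum L\rho L^\dagger,\qquad K=H_0+V+V^\dagger-\tfrac i2(\Gamma_c\Pi_c+\Gamma_d\Pi_d).\tag{1}$$

Here $\Pi_f$ projects onto level $f$, and $V=V_1+V_2+V_3$ is the sum of the three absorption operators. The operator $H_0=\delta\Pi_a+\Delta_c\Pi_c+\Delta_d\Pi_d+H_Z$ contains the Raman detuning $\delta$, the one-photon detunings, and the Zeeman interaction within each level. The sum runs over the operators $L^{fg}_\mu$ of spontaneous decay $f\to g$ with polarization $\mu$, so that spontaneous transfer of Zeeman coherence is included.

A stationary dark state is an eigenvector $\psi_a+\psi_b$ of $H_0$ in the ground levels for which

$$V_1\psi_a+V_2\psi_b=0,\qquad V_3\psi_b=0.\tag{2}$$

At $\delta=0$ in zero magnetic field, every solution of (2) is stationary.

To solve (2), we use the Majorana representation [17], in which $|j,m\rangle$ is the monomial $\xi^{j+m}\eta^{j-m}/\sqrt{(j+m)!(j-m)!}$. A polarization $\mathbf e$ becomes the quadratic form

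$$q=\tfrac12e_x(\eta^2-\xi^2)+\tfrac i2e_y(\xi^2+\eta^2)+e_z\xi\eta\equiv\alpha\xi^2+\beta\xi\eta+\gamma\eta^2 .$$

Scalar products are taken without complex conjugation:

$$s_{ik}=\mathbf e_i\cdot\mathbf e_k=\beta_i\beta_k-2(\alpha_i\gamma_k+\alpha_k\gamma_i).\tag{3}$$

A polarization is circular exactly when $\mathbf e\cdot\mathbf e=0$, i.e., when $q$ is a square. By the Wigner–Eckart theorem, the transitions $j\to j+1$, $j$, and $j-1$ act, up to constant factors, as the transvectants [18]

$$q\psi,\qquad (q,\psi)_1=q_\xi\psi_\eta-q_\eta\psi_\xi,\qquad (q,\psi)_2=q_{\xi\xi}\psi_{\eta\eta}-2q_{\xi\eta}\psi_{\xi\eta}+q_{\eta\eta}\psi_{\xi\xi},$$

where the subscripts $\xi,\eta$ denote derivatives. In particular, $(q,\cdot)_1=-2\,\mathbf e\cdot\hat{\mathbf F}$. These operations are covariant under complex rotations (unimodular substitutions of $\xi,\eta$), which reduce any $q$ to a multiple of $\xi\eta$ or $\xi^2$. The two normal forms give the known kernels [3, 4]:

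- For $j\to j+1$, the kernel is zero.
- For $j\to j$, it is spanned by $q^j$ if $j$ is an integer or $\mathbf e$ is circular, and is zero otherwise.
- For $j\to j-1$, it is spanned by $\xi^{2j},\eta^{2j}$ if $q=\xi\eta$ and by $\xi^{2j},\xi^{2j-1}\eta$ if $q=\xi^2$. The map is onto.

Let $\langle\cdot,\cdot\rangle$ be the invariant bilinear form that couples two equal angular momenta to zero. The invariant coupling of three momenta is unique up to a factor. Hence, the transpose of a transition with respect to this form is proportional to the reverse transition with the same $q$.

Let $\kappa=\dim\ker V_3$, and let $\nu$ be the number of independent components $\psi_b$ among the solutions of (2). The total number of independent solutions is $\nu+\dim\ker V_1$.

**Theorem 1.** *If $\kappa=0$, then $\nu=0$. If $c=a-1$, or if $c=a$ is a half-integer and $\mathbf e_1$ is not circular, then $\nu=\kappa$. All remaining cases are listed in the table.*

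| $(a,c,b)$ | $d=b$ $(\kappa=1)$: condition for $\nu=1$ | $d=b-1$ $(\kappa=2)$: condition for $\nu\ge1$ | $d=b-1$: condition for $\nu=2$ |
|---|---|---|---|
| $(F,F,F+1)$ | $T(\mathbf e_1,\mathbf e_3)=0$ | always | $q_3$ divides $q_2q_1^F$ |
| $(F+1,F+1,F)$ | $T(\mathbf e_3,\mathbf e_1)=0$ | always | $q_3$ divides $(q_2,q_1^{F+1})_2$ |
| $(F,F+1,F+1)$ | $q_1$ divides $(q_2,q_3^{F+1})_1$ | $Z=0$ | $q_1$ divides $(q_2,\psi)_1$ for all $\psi\in\ker V_3$ |

*For half-integer $F$, $T(\mathbf e,\mathbf e')=(\mathbf e\cdot\mathbf e')(\mathbf e_2\cdot\mathbf e')$. For integer $F$,*

$$T(\mathbf e,\mathbf e')=(\mathbf e_2\cdot\nabla_{\mathbf e})\left[(\mathbf e^2\mathbf e'^2)^{(F+1)/2}P_{F+1}\!\left(\frac{\mathbf e\cdot\mathbf e'}{\sqrt{\mathbf e^2\mathbf e'^2}}\right)\right],\tag{4}$$

*where $P_n$ is the Legendre polynomial and the bracket is a polynomial in both vectors. Finally,*

$$Z=2s_{12}s_{23}U_{2F+1}-s_{22}(s_{13}^2-p^2)U_{2F},\qquad U_n=\frac{(s_{13}+p)^n-(s_{13}-p)^n}{2p},\qquad p^2=s_{11}s_{33}.\tag{5}$$

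*Proof.* A vector $\psi_b\in\ker V_3$ extends to a solution of (2) exactly when $V_2\psi_b$ lies in the range of $V_1$. This proves the first assertion. It also proves the second, since $V_1$ is onto in those cases.

In the first two rows, the range of $V_1$ is the annihilator of $q_1^c$. By transposition, the condition on $\psi_b$ is $\langle\chi,\psi_b\rangle=0$, where $\chi=q_2q_1^F$ in the first row and $\chi=(q_2,q_1^{F+1})_2$ in the second. If $\kappa=2$, this one equation always has a nonzero solution. It holds on all of $\ker V_3$ exactly when $\chi$ is in the range of the transpose of $V_3$, i.e., is a multiple of $q_3$.

If $\kappa=1$, then $\psi_b=q_3^b$. The condition becomes $\langle q_2q^F,q'^{F+1}\rangle=0$, with $(q,q')=(q_1,q_3)$ in the first row and $(q_3,q_1)$ in the second. For half-integer $F$, both $q$ and $q'$ are squares. The pairing is then proportional to the value of $q_2q^F$ at the root of $q'$, which vanishes exactly when $\mathbf e\cdot\mathbf e'=0$ or $\mathbf e_2\cdot\mathbf e'=0$.

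For integer $F$, take $q'=\xi\eta$. Then $\langle q^{F+1},q'^{F+1}\rangle$ is proportional to the middle coefficient of $q^{F+1}$. This coefficient is the average of $(e_z-ie_x\sin\phi+ie_y\cos\phi)^{F+1}$ over $\phi$, which is Laplace's integral for the bracket in (4). Invariance, homogeneity, and continuity extend the result to all $\mathbf e'$. Differentiating with respect to $\mathbf e$ along $\mathbf e_2$ gives (4).

In the third row, the range of $V_1$ consists of the multiples of $q_1$, which gives the two divisibility conditions. It remains to treat the existence of a solution in $\mathrm N_2$. Here $V$ is a square matrix, and we show that $\det V=\text{const}\cdot Z$ with a nonzero constant.

Put $N=2F+2$, $q_3=\xi\eta$, and $q_1=\alpha_1(\xi-z_1\eta)(\xi-z_2\eta)$, so that $-2\alpha_1z_{1,2}=s_{13}\pm p$. The operator $V_3$ maps all monomials except $\xi^N$ and $\eta^N$ diagonally onto level $d$, and their contribution to the determinant is a constant. Up to constant factors, $V_2$ maps $\xi^N$ and $\eta^N$ to

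$$\xi^{N-1}(\beta_2\xi+2\gamma_2\eta)\quad\text{and}\quad\eta^{N-1}(2\alpha_2\xi+\beta_2\eta).$$

The $N-1$ columns of $V_1$ reduce these two polynomials modulo $q_1$ and contribute the factor $\alpha_1^{N-1}$. The remainders are determined by the values at $z_1$ and $z_2$. Therefore,

$$\det V\propto(-2\alpha_1)^{N-1}\,\frac{z_1^{N-1}(\beta_2z_1+2\gamma_2)(2\alpha_2z_2+\beta_2)-(z_1\leftrightarrow z_2)}{z_1-z_2}$$

$$=\beta_2^2U_N-4\beta_2(\alpha_2\gamma_1+\alpha_1\gamma_2)U_{N-1}+16\alpha_1\gamma_1\alpha_2\gamma_2U_{N-2}.$$

According to (3),

$$\beta_2=s_{23},\quad 2(\alpha_2\gamma_1+\alpha_1\gamma_2)=s_{13}s_{23}-s_{12},\quad 4\alpha_2\gamma_2=s_{23}^2-s_{22},\quad 4\alpha_1\gamma_1=s_{13}^2-p^2.$$

The terms with $s_{23}^2$ cancel by the recurrence $U_N=2s_{13}U_{N-1}-(s_{13}^2-p^2)U_{N-2}$, leaving $Z$. Both $\det V$ and $Z$ are invariant polynomials of degree $2F+1$ in $\mathbf e_3$. The identity thus holds for all noncircular $\mathbf e_3$ and, by continuity, for all polarizations. ∎

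In the arrangement of [12], fields 2 and 3 come from one modulated laser and share a linear polarization. Let $\mathbf e_2=\mathbf e_3=\mathbf e_z$, and let all beams travel along $y$.

For $\mathrm N_1$ with integer $F$, normalize $\mathbf e_1$ so that $s_{11}=1$, and put $s=s_{13}$. Then $T=P'_{F+1}(s)-sP'_F(s)=(F+1)P_F(s)$. For a circular $\mathbf e_1$, $T\propto s^F\ne0$. All zeros of $P_F$ lie in $(-1,1)$. A dark state involving both ground levels therefore exists exactly when field 1 is linearly polarized at an angle $\theta$ to $z$ such that

$$P_F(\cos\theta)=0.\tag{6}$$

The angle is $90^\circ$ for $^{87}$Rb, $54.7^\circ$ for $^{85}$Rb, and $39.2^\circ$ or $90^\circ$ for $^{133}$Cs. Crossed polarizations thus fail in this scheme for $^{85}$Rb.

For $\mathrm N_2$, the recurrence gives $Z=U_N$, where $N=2I+1$. Setting $\mathbf e_1=\mathbf e_x+i\varepsilon\mathbf e_z$ and $\varepsilon=\cos\vartheta$, we find $Z\propto\sin N\vartheta/\sin\vartheta$. A dark state exists when

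$$\varepsilon=\cos\frac{\pi k}{2I+1},\qquad k=1,\dots,2I.\tag{7}$$

There are no other transverse solutions, because $Z$ has degree $2I$ in $\mathbf e_1$. Since $q_1$ cannot divide both $\xi^N$ and $\eta^N$, the dark state is unique. The roots of $q_1$ are $ie^{\mp i\vartheta}$, and hence

$$\psi_b\propto|F+1,F+1\rangle+\zeta\,|F+1,-F-1\rangle,\qquad \psi_a\propto\frac{\xi^N-\zeta\eta^N}{q_1},\qquad \zeta=i^N(-1)^k.\tag{8}$$

The relative weight of the two parts is fixed by (2). For integer $F$, the list (7) includes crossed linear polarizations. For $I=3/2$, it is $\varepsilon=0,\pm1/\sqrt2$.

Thus, among all pairs of linear polarizations, the crossed pair used in [12] is the only one for which either observed scheme has a dark state involving both ground levels. This state combines $|1,1\rangle+|1,-1\rangle$ with $|2,0\rangle$ in $\mathrm N_1$ and with $|2,2\rangle+|2,-2\rangle$ in $\mathrm N_2$.

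The existence of a dark state does not by itself exclude another stationary state in which atoms fluoresce indefinitely. Let $\mathcal D$ be the space spanned by the stationary dark states.

**Theorem 2.** *Suppose that a stationary dark state with $\psi_b\ne0$ exists. If the magnetic field is nonzero, suppose also that $\mathbf e_1$ and $\mathbf e_2$ are not the same circular polarization. Then the population outside $\mathcal D$ decays exponentially from any initial state.*

The proof uses the invariant-subspace criterion of [19, 20], which is rederived below, and the following property of a single transition.

**Lemma.** *If $\kappa>0$, a subspace $W$ of level $b$ that is invariant under the three operators $L^{db}_\mu V_3$ either contains $\ker V_3$ or is contained in it.*

*Proof.* The span of the $L^{db}_\mu$ is invariant under complex rotations, so we may take $q_3=\xi\eta$ or $\xi^2$. Suppose that $W\not\subset\ker V_3$, and label the sublevels by $m$. There are four cases.

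(i) $d=b$, $q_3=\xi\eta$. The space $W$ is invariant under $\hat F_\pm\hat F_z$. Since $\hat F_+\hat F_z$ is nilpotent, $W$ contains a nonzero vector of its kernel, which is spanned by $|0\rangle$ and $|b\rangle$. If this vector has a $|b\rangle$ component, $(\hat F_-\hat F_z)^b$ turns it into a multiple of $|0\rangle$. In either case, $|0\rangle\in W$.

(ii) $d=b$, $q_3=\xi^2$. The nilpotent operator $\hat F_+^2$ likewise yields a nonzero combination of $|b\rangle$ and $|b-1\rangle$ in $W$. Applying $\hat F_z\hat F_+$ if necessary, we obtain $|b\rangle$.

(iii) $d=b-1$, $q_3=\xi\eta$. The operators $L^{db}_{\pm1}V_3$ annihilate $|b\rangle$ and $|-b\rangle$ and shift every other sublevel by $\pm1$ with a nonzero coefficient. Take a vector of $W$ whose lowest component with $|m|<b$ is $m_0$. Raising it $b-m_0$ times gives $|b\rangle$. Lowering gives $|-b\rangle$ in the same way.

(iv) $d=b-1$, $q_3=\xi^2$. The operator $L_0^{db}V_3$ raises each $m\le b-2$ by one with a nonzero coefficient. Hence, $W$ contains a vector whose lowest component is $b-2$. The operator $V_3$ maps this vector to a multiple of $|d,d\rangle$, whose decay products include $|b\rangle$ and $|b-1\rangle$. ∎

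*Proof of Theorem 2.* Let $Q$ project onto the orthogonal complement of $\mathcal D$. Since $[K,Q]=0$ and $L=LQ$, the matrix $Q\rho Q$ obeys a closed linear equation, and its trace does not increase. If this trace tends to zero for all initial states, the decay is exponential because the dimension is finite.

Otherwise, time averaging gives a nonzero stationary solution $\sigma\ge0$ of the closed equation. Its trace is constant, so $(1-Q)L\sigma=0$, and $\sigma$ is also a stationary solution of (1). Let $S\perp\mathcal D$ be its support. For $\chi\in\ker\sigma$, the equation $\langle\chi|\dot\sigma|\chi\rangle=0$ gives $\sigma L^\dagger\chi=0$. The equation $\dot\sigma\chi=0$ then gives $\sigma K^\dagger\chi=0$. Thus, $S$ is invariant under $K$ and all $L$.

Let $S_b$ be the intersection of $S$ with level $b$. For $\psi\in S_b$, we have $L^{db}_\mu V_3\psi=L^{db}_\mu K\psi\in S_b$, so the lemma applies. The space $S_b$ is orthogonal to the nonzero component $\psi_b\in\ker V_3$ of the assumed dark state and cannot contain $\ker V_3$. It is therefore a proper subspace of this kernel, and $\dim S_b\le1$.

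Some vector of $S$ has a nonzero component $x$ in an excited level $f$. Indeed, otherwise $KS\subset S$ would imply $VS=0$ and $H_0S\subset S$, i.e., $S\subset\mathcal D$. The vectors $L^{fb}_\mu x$ lie in $S_b$ and are not all zero. Hence, $\dim S_b=1$, $d=b-1$, and these three vectors are proportional to one another.

It follows that $x$ is annihilated by the transitions $f\to b$ for a two-dimensional space of quadratic forms. Such a space contains a square, which a real rotation brings to $\xi^2$, and a second form $\beta\xi\eta+\gamma\eta^2\neq0$. Three possibilities arise.

- For $f=b-1$, the transition has no kernel.
- For $f=b$, the first form requires $x\propto\xi^{2f}$, which the second form does not annihilate.
- For $f=b+1$, the first form requires $x=x_0\xi^{2f}+x_1\xi^{2f-1}\eta$. The second acts as $\gamma\partial_\xi^2-\beta\partial_\xi\partial_\eta$ and requires $x_1=0$.

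Only the last possibility survives. Thus, $b=F$, $f=c$, $c=a=F+1$, and $S_b$ is spanned by $|b,b\rangle$. The same argument applies to every excited component of $S$, so all of them are multiples of $|c,c\rangle$.

Applying $K$ to $|b,b\rangle$ now shows that $q_2\propto\xi^2$. The decay of $|c,c\rangle$ places $|a,a\rangle$ and $|a,a-1\rangle$ in $S$. Applying $K$ to the latter shows that $q_1\propto\xi^2$. In a magnetic field, this case is excluded by hypothesis. In zero field, $|a,a\rangle\in S$ is a stationary dark state, contrary to $S\perp\mathcal D$. ∎

Conversely, if $\mathcal D=0$, every stationary state has a positive excited population. Otherwise its support would lie in the ground levels, be invariant under $K$, and hence belong to $\mathcal D$. By the population balance of level $b$, the net rate of photon absorption from fields 2 and 3 equals the rate of spontaneous decay into $b$, and it is then positive as well.

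In zero magnetic field and at $\delta\ne0$, the space $\mathcal D$ consists of the traps, $\ker V_1\oplus(\ker V_2\cap\ker V_3)$. In $\mathrm N_2$ with $\mathbf e_2=\mathbf e_3=\mathbf e_z$, the first term is zero. So is the second, because $V_2$ annihilates no nonzero combination of $|b,\pm b\rangle$. This proves the main physical result.

**Corollary.** *In zero magnetic field, the scheme $\mathrm N_2$ with polarizations (7) has 100% EIT contrast for any nuclear spin $I\ge1$, field amplitudes, and one-photon detunings. At $\delta=0$, every initial state converges to the pure state (8), and the absorption vanishes. At every $\delta\ne0$, the stationary absorption is positive.*

For integer $F$ and zero magnetic field, three fields are the minimum needed for this behavior with resolved levels. A two-field Λ-scheme always has a trap, since both $F+1\to F$ and $F+1\to F+1$ have kernels. Moreover, $\mathrm N_2$ is the only N-type scheme within one D line that can have a dark state without traps. Indeed, $\ker V_1=0$ requires $c=a+1$, and the other such scheme, with $d=F+2$, has $\kappa=0$.

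The response near the center of this resonance can also be found at arbitrary intensities. Let $|\Psi\rangle$ be the normalized state (8), $\Pi=|\Psi\rangle\langle\Psi|$, and $n_a=\langle\Psi|\Pi_a|\Psi\rangle$. By Theorem 2, the stationary state is unique and analytic in $\delta$ near zero. Substitution into (1) gives

$$\rho=\Pi+\delta\,(|\varphi\rangle\langle\Psi|+|\Psi\rangle\langle\varphi|)+O(\delta^2),\qquad K\varphi=-(\Pi_a-n_a)\Psi,$$

where $K$ is taken at $\delta=0$ and $\varphi\perp\Psi$. The equation for $\varphi$ is solvable because $K$ commutes with $\Pi$ and its kernel is spanned by $\Psi$. Its ground-level part is $V^\dagger\varphi=-(\Pi_a-n_a)\Psi$. Since $V_1=V\Pi_a$,

$$\operatorname{Tr}\rho V_1=\delta\,\langle V^\dagger\varphi|\Pi_a\Psi\rangle+O(\delta^2)=-n_a(1-n_a)\,\delta+O(\delta^2).\tag{9}$$

The linear term is real and therefore purely refractive, while the excited population is $O(\delta^2)$. The slope in (9) is that of an ideal Λ-atom with the same populations. It does not depend on the third field or on the one-photon detunings.

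In a real atom, each field also couples to off-resonant hyperfine levels, including the cycling transition of the $D_2$ line. When these levels are added, the generator of the evolution takes the form

$$\mathcal L(t)=\mathcal L_0+\mathcal L'+\sum_\omega e^{i\omega t}\mathcal L_\omega .$$

Here $\mathcal L_0$ is the generator (1), supplemented by the decay of the added levels. Each $\mathcal L_\omega$ consists of a commutator $-i[W_\omega,\cdot\,]$ with an off-resonant coupling and of nonsecular radiative damping terms. The frequencies $\omega$ are finite in number and occur in pairs $\pm\omega$. Their smallest modulus $\Delta_{\rm hf}$ is set by the hyperfine intervals.

The term $\mathcal L'$ contains a static Hamiltonian error of norm at most $h$, such as a stray magnetic field or a polarization error. It also contains ground-state relaxation of norm at most $\gamma_0$. We assume $h,\gamma_0\le\Gamma$, where $\Gamma=\Gamma_c$.

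**Theorem 3.** *Let the hypotheses of Theorem 2 hold, with $\mathcal D$ spanned by one state $\Psi$. Then the long-time average of $n=1-\langle\Psi|\rho|\Psi\rangle$ satisfies*

$$\bar n\le C\left[\left(\frac h\Gamma+\frac\Gamma{\Delta_{\rm hf}}\right)^2+\frac{\gamma_0}\Gamma\right],\tag{10}$$

*where $C$ is independent of $h$, $\gamma_0$, $\Delta_{\rm hf}$, and the initial state.*

*Proof.* Set $\Gamma=1$, and let the bar denote the upper limit of averages over long times. The added levels simply decay under $\mathcal L_0$, so Theorem 2 ensures the convergence of

$$X=\int_0^\infty e^{\mathcal L_0^\dagger t}(1-\Pi)\,dt.$$

This operator satisfies $\mathcal L_0^\dagger X=-(1-\Pi)$. It is positive and has zero expectation in $\Psi$, so $X\Pi=\Pi X=0$. We have

$$\frac d{dt}\operatorname{Tr}X\rho=-n+\operatorname{Tr}X\mathcal L'\rho+\sum_\omega e^{i\omega t}\operatorname{Tr}X\mathcal L_\omega\rho,$$

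and the left-hand side averages to zero. We use the standard inequality $\|\rho-\Pi\|_1\le2\sqrt n$ and the fact that $\operatorname{Tr}X[W,\Pi]=0$ for any $W$. They bound the term with $\mathcal L'$ by a constant times $h\sqrt n+\gamma_0$.

After integration by parts, the average of the last sum equals that of

$$\sum_\omega\frac i\omega\,e^{i\omega t}\operatorname{Tr}X\mathcal L_\omega\mathcal L(t)\rho .$$

Replacing $\rho$ by $\Pi$ here produces an error bounded by a constant times $\sqrt n/\Delta_{\rm hf}$. The only terms that then survive averaging are $(i/\omega)\operatorname{Tr}X\mathcal L_\omega\mathcal L_{-\omega}\Pi$. Radiative damping does not contribute to them, because $L\Pi=0$ and $X\Pi=0$. The trace therefore equals

$$\operatorname{Tr}X\,(W_\omega\Pi W_{-\omega}+W_{-\omega}\Pi W_\omega).$$

This expression is even in $\omega$, so the terms with $\pm\omega$ cancel. By concavity of the square root, we obtain

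$$\bar n\le C_1\left(h+\Delta_{\rm hf}^{-1}\right)\sqrt{\bar n}+C_1\gamma_0$$

with a constant $C_1$, which implies (10). ∎

Finally, consider a magnetic field that splits the sublevels of each ground level. The components of a stationary dark state must then be single sublevels quantized along the field.

If the field is parallel to the beams, a linear $\mathbf e_3$ has both circular components, and $V_3|b,m\rangle=0$ requires both amplitudes to vanish. This happens only for $b=1$, $d=0$, and $m=0$. Both schemes of [12] therefore lose their dark states. In contrast, the Λ-scheme through the excited level with momentum 1 retains dark superpositions of $|1,\mp1\rangle$ and $|2,\pm1\rangle$ [8]. This is qualitatively consistent with the observation [12] that a longitudinal field above 2.5 G removed the N-type dips and hardly affected the main dip.

Now let the field be parallel to $\mathbf e_2=\mathbf e_3=\mathbf e_z$, with $\mathbf e_1=\mathbf e_x$ and $F=1$. In $\mathrm N_1$, the condition $V_3\psi_b=0$ selects $|2,0\rangle$. Both $V_2|2,0\rangle$ and $V_1|1,\pm1\rangle$ are proportional to the excited sublevel $m=0$. An exact dark state thus exists at each of the two detunings $\delta=\pm\Omega_L$, where $\Omega_L$ is the Larmor frequency ($\Omega_L/2\pi\approx7$ MHz at 10 G). By Theorem 2, it collects all the atoms.

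In $\mathrm N_2$, the same condition selects $|2,\pm2\rangle$. The vector $V_2|2,\pm2\rangle$ is a single sublevel, whereas $V_1|1,m\rangle$ always has two components, so no dark state remains. The two resonances should therefore behave differently in a transverse field, as they did in [12]. The central inverted feature tentatively reported there is not derived here.

The results above specify, for every alkali-metal atom, which N-type schemes and polarizations give exact transparency, and they show that the atoms are pumped into the corresponding states. They assume mutually coherent fields and resolved excited levels. In a warm vapor whose Doppler width exceeds the excited-state splitting, they apply only to the velocity group resonant with the chosen scheme. The constant in (10) has not been evaluated, so the contrast attainable in a given apparatus requires a separate estimate. The angles (6) and ellipticities (7) contain no adjustable parameters and can be tested with cold atoms or an atomic beam by adding wave plates to the optical arrangement of [12].
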